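\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\Xp}{\widetilde{X}}
\newcommand{\Zp}{\widetilde{Z}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fro}[1]{\lVert #1\rVert_{\mathrm{Fro}}}
\newcommand{\gfdr}{\mathrm{FDR}_{\mathrm{group}}}
\newcommand{\mgfdr}{\mathrm{mFDR}_{\mathrm{group}}}
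\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cov}{Cov}

\title{The group knockoff filter for FDR control\\ with unknown variance components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the group and multitask knockoff filters to regression with correlated or heteroscedastic noise, whose covariance is an unknown combination of $L$ known matrices. The false discovery rate is controlled in finite samples, for a fixed design and any number of responses, without estimating the covariance. Under a rank condition on the $L$ matrices, we reduce the problem exactly to one with independent observations, for every design. When the covariance structure is replicated, this multiplies the noise variance by at most $L$. We prove that the factor $L$ is optimal when there are many responses, even among nonlinear, randomized constructions that estimate the covariance from the residuals. For a single response the factor can be removed: a second construction keeps finite-sample control and asymptotically retains all the information available to generalized least squares with known covariance.
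\end{abstract}

\section{Introduction}

When the features of a linear regression come in groups, or when several responses are regressed on the same features, we often want to report the relevant groups with a bound on the false discovery rate (FDR). The group knockoff filter of \citet{dai2016}, which builds on the knockoff filter of \citet{barber2015}, gives such a bound in finite samples for a fixed design. It allows the responses to be arbitrarily correlated with each other, but the noise must be independent and identically distributed across observations. This excludes data pooled from sites with different noise levels, repeated measurements, related individuals, and serially correlated errors. Later work with a fixed design has improved the power of knockoffs \cite{sarkar2022,luo2022} and reduced the sample size required \cite{freestone2026}, under the same assumption on the noise. \citet{li2021} apply knockoffs to asymptotically Gaussian estimators, with an asymptotic guarantee. Model-X knockoffs \cite{candes2018,chu2023} do not restrict the noise, but require the distribution of the features.

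In this work we let the covariance across observations range over an arbitrary linear family of dimension $L$; the theorems of \cite{dai2016} are the case $L=1$. We first find the necessary and sufficient conditions for the sign symmetry behind the filter (Theorem~\ref{thm:main}). We then show how to meet them for every design, at the cost of an explicit inflation of the noise variance (Theorem~\ref{thm:reduction}). The inflation factor is at most $L$ for replicated covariance structures, and is close to $1$ for random designs with $p\ll n$. One would like to have no inflation at all, for every design. We show that this is impossible with many responses, where $L$ is the exact worst-case factor (Theorem~\ref{thm:lower}), and that it is possible asymptotically with one response (Theorem~\ref{thm:single}).

\section{Background}

Throughout, $\norm{\cdot}$ is the Euclidean or operator norm, and $\lambda_1(K)\ge\lambda_2(K)\ge\cdots$ are the eigenvalues of a symmetric matrix $K$.

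\subsection{Regression with variance components}

We observe
\begin{equation}\label{eqn:model}
Y=XB+E,\qquad \mathrm{vec}(E)\sim\normal\Big(0,\ \sum_{a=1}^L\Sigma_a\otimes K_a\Big).
\end{equation}
Here $Y\in\R^{n\times r}$ holds $r$ responses, and $X\in\R^{n\times p}$ is fixed and has rank $p$. The symmetric $n\times n$ matrices $K_1,\dots,K_L$ are known and linearly independent. The symmetric $r\times r$ matrices $\Sigma_a$ are unknown, and are restricted only by the requirement that the sum is a covariance matrix. When $r=1$ we write $y=X\beta+z$, and $\Omega$ for the covariance of $z$.

Let $\cL=\mathrm{span}\{K_1,\dots,K_L\}$. We assume that $\I_n\in\cL$. If the span contains a positive definite working covariance $\Omega_0$, this is arranged by multiplying $X$ and $Y$ by $\Omega_0^{-1/2}$. Some examples are:
\begin{itemize}
\item \emph{Strata.} The observations fall into $L$ strata, $K_a$ is the coordinate projection onto stratum $a$, and each stratum has its own covariance $\Sigma_a$.
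\item \emph{Mixed models.} The matrices are $\I_n$ and the covariance patterns of the random effects. With $L=2$ and a kinship matrix, this is the multivariate mixed model used in genetics \cite{zhou2014}.
\item \emph{Moving averages.} For a single response with moving average errors of order $L-1$, $\cL$ consists of banded symmetric Toeplitz matrices.
\end{itemize}

\subsection{The group false discovery rate}

The features are partitioned into groups $G_1,\dots,G_m$. Group $i$ is null if the rows $B_{G_i}$ of $B$ are zero. For a selected set $\Sh\subseteq\{1,\dots,m\}$, the two error rates of \cite{dai2016} are
\[
\gfdr=\E\left[\frac{\#\{i\in\Sh: B_{G_i}=0\}}{|\Sh|\vee1}\right],\qquad
\mgfdr=\E\left[\frac{\#\{i\in\Sh: B_{G_i}=0\}}{|\Sh|+q^{-1}}\right],
\]
where $q\in(0,1)$ is the target level.

\subsection{The group knockoff filter}

Call a $p\times p$ matrix block-diagonal if its $(G_i,G_j)$ block vanishes for $i\ne j$. A group knockoff matrix satisfies
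\begin{equation}\label{eqn:old}
\Xp^\top\Xp=X^\top X,\qquad \Xp^\top X=X^\top X-S,
\end{equation}
with $S$ symmetric and block-diagonal. When $n\ge2p$, one exists for every such $S$ with $0\preceq S\preceq2X^\top X$ \cite{dai2016}. From $X^\top Y$ and $\Xp^\top Y$ one computes a statistic $W\in\R^m$, for instance by comparing when each group and its knockoff enter the group lasso path. Put $N^+(t)=\#\{i:W_i\ge t\}$ and $N^-(t)=\#\{i:W_i\le-t\}$. The filter returns
\begin{equation}\label{eqn:filter}
\Sh=\{i:W_i\ge\widehat t\,\},\qquad
\widehat t=\min\big\{t:\ c_0+N^-(t)\le q\,(N^+(t)\vee1)\big\},
\end{equation}
where $t$ runs over the nonzero values of $|W_i|$ and $\min\emptyset=\infty$. The knockoff rule has $c_0=0$ and the knockoff+ rule has $c_0=1$. \citet{dai2016} show that they control $\mgfdr$ and $\gfdr$, respectively, when the noise covariance is $\sigma^2\I_n$. For singleton groups they extend this to $\Sigma\otimes\I_n$.

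\section{The knockoff filter for unknown covariance}

\subsection{Knockoff construction}\label{sec:construction}

We impose the knockoff conditions for every matrix in $\cL$. To leave enough freedom, we allow $X$ itself to be modified.

\begin{definition}
Two matrices $Z,\Zp\in\R^{n\times p}$ form a \emph{knockoff pair} if $D=Z-\Zp$ and $A=Z+\Zp$ satisfy, for every $K\in\cL$,
\begin{equation}\label{eqn:pair}
D^\top X\text{ and }D^\top KD\text{ are block-diagonal},\qquad A^\top KD=0.
\end{equation}
\end{definition}

If $L=1$ and \eqref{eqn:old} holds, then $(X,\Xp)$ is a knockoff pair, because $D^\top X=S$, $D^\top D=2S$ and $A^\top D=0$.

For $L\ge2$ we add residual contrasts to the least squares estimate until its noise is white under every covariance in the family. Consider first $L$ strata, each with at least $3p$ observations. Let $Q$ be an orthonormal basis of $\col(X)$, and put $V_a=Q^\top K_aQ\preceq\I_p$. Choose $U_a,U_a'\in\R^{n\times p}$ supported on stratum $a$, whose $2p$ columns are orthonormal and orthogonal to $K_aQ$. Then
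\[
T=\Big[\,Q+\sum_aU_a(\I_p-V_a)^{1/2}\quad\ \sum_aU_a'\,\Big]
\]
satisfies $T^\top K_aT=\I_{2p}$ for each $a$. So $T^\top Y$ follows a regression model with the same $B$ and the same Gram matrix as before. Its noise rows are independent, with covariance $\Sigma_1+\dots+\Sigma_L$, and ordinary group knockoffs apply to it. Obtaining exact tests from linear combinations of residuals goes back to Scheff\'e's solution of the Behrens--Fisher problem \cite{scheffe1943}, and was used for variance components by \citet{khuri1987}.

For a general family we need to know which variances the residual contrasts can have. A unit vector $x$ defines the linear functional $\varphi_x(K)=x^\top Kx$ on $\cL$. These functionals lie in the $(L-1)$-dimensional affine space $\{\varphi:\varphi(\I_n)=1\}$. For a subspace $\cV\subseteq\R^n$ and an integer $0\le h<n$, define
\begin{align*}
\cW(\cV)&=\mathrm{conv}\{\varphi_x:x\in\cV,\ \norm x=1\},\\
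\cC_h&=\{\varphi:\ \varphi(K)\le\lambda_{h+1}(K)\text{ for all }K\in\cL\}.
\end{align*}
Both sets are compact and convex, and $\cC_h\subseteq\cC_0=\cW(\R^n)$. The functionals in $\cC_h$ remain available after any $h$ directions have been used up.

\begin{definition}
The \emph{spread} $\rho_h(\cV)$ is the smallest $\rho\ge0$ such that
\[
\cW(\cV)\subseteq(1-\rho)\varphi_0+\rho\,\cC_h\quad\text{for some }\varphi_0\in\cC_h .
\]
It is $\infty$ if there is no such $\rho$.
\end{definition}

The spread is nondecreasing in $\cV$ and in $h$. For example, if $\cL=\mathrm{span}\{\I_n,K\}$ and $\lambda_{h+1}(K)>\lambda_{n-h}(K)$, then $\cC_h$ is an interval and
\[
\rho_h(\R^n)=\frac{\lambda_1(K)-\lambda_n(K)}{\lambda_{h+1}(K)-\lambda_{n-h}(K)} .
\]

\subsection{Filter step}

Given a knockoff pair, we compute $W=f(Z^\top Y,\Zp^\top Y)$ and apply \eqref{eqn:filter}. The measurable function $f$ may depend on $X,Z,\Zp$ and $\cL$. We call $W$ \emph{group-antisymmetric} if exchanging rows $G_i$ of the two arguments of $f$ changes $W$ into $W^{(i)}$, the vector $W$ with its $i$th entry negated. For the pair $(X,\Xp)$, this includes every statistic with the sufficiency and group-antisymmetry properties of \cite{dai2016}.

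\subsection{Theoretical results}

\begin{theorem}\label{thm:main}
Let $(Z,\Zp)$ be a knockoff pair and let $W$ be group-antisymmetric. Under \eqref{eqn:model}, for all $r$, $B$ and $\Sigma_1,\dots,\Sigma_L$, we have $W^{(i)}=_dW$ for every null group $i$. The knockoff rule satisfies $\mgfdr\le q$, and the knockoff+ rule satisfies $\gfdr\le q$.

Conversely, let $r=1$. Suppose that $W^{(i)}=_dW$ for every null group, every group-antisymmetric statistic, every $\beta$ and every positive definite $\Omega\in\cL$. Then $(Z,\Zp)$ is a knockoff pair.
\end{theorem}

We use the leave-one-out argument of \citet{bcs2020}, in the following form.

\begin{lemma}\label{lem:loo}
There are functions $b_i:\R^m\to[0,1]$ with $\sum_ib_i\le1$ such that, whenever \eqref{eqn:filter} selects $i$,
\[
\frac{1}{|\Sh|+(1-c_0)/q}\le q\,b_i(W^{(i)}).
\]
\end{lemma}

\begin{proof}
Let $t^*(W)=\min\{t:c_0-1+N^-(t)\le q(N^+(t)+1)\}$, over the same values of $t$. Put $b_i(W)=\one{W_i\le-t^*}/(N^-(t^*)\vee1)$. Suppose $W_i\ge\widehat t$. For $t\le W_i$, negating $W_i$ lowers $N^+(t)$ by one and raises $N^-(t)$ by one. For these $t$, the inequality defining $t^*(W^{(i)})$ is therefore the one defining $\widehat t$. Hence $t^*(W^{(i)})=\widehat t$ and $b_i(W^{(i)})=1/(1+N^-(\widehat t\,))$. Finally, $1+N^-(\widehat t\,)\le q|\Sh|+1-c_0$.
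\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $D_i$ for the columns of $D$ in $G_i$. Exchanging rows $G_i$ negates $D_i^\top Y$, and fixes $A^\top Y$ and $D_j^\top Y$ for $j\ne i$. For $u,v\in\R^n$ we have
\[
\Cov(Y^\top u,Y^\top v)=\sum_a(u^\top K_av)\Sigma_a .
\]
By \eqref{eqn:pair}, the Gaussian matrix $D_i^\top Y$ is thus independent of $(A^\top Y,(D_j^\top Y)_{j\ne i})$. Its mean is $(D^\top X)_{G_i,G_i}B_{G_i}$, which is zero for a null group. So $W^{(i)}=_dW$ for null $i$. By Lemma~\ref{lem:loo}, the relevant error rate is at most
\[
q\sum_{i\text{ null}}\E\,b_i(W^{(i)})=q\sum_{i\text{ null}}\E\,b_i(W)\le q .
\]

For the converse, take $W_i=u_i^\top D_i^\top y$ with arbitrary vectors $u_i$. Since $\E W_i=0$ whenever $\beta_{G_i}=0$, the matrix $D^\top X$ is block-diagonal. At $\beta=0$ we have $\E W_iW_j=0$ for $i\ne j$, so $D^\top\Omega D$ is block-diagonal. Next take $W_i=(u_i^\top D_i^\top y)(v^\top A^\top y)$. At $\beta=0$, the identity $\E W_i=0$ gives $A^\top\Omega D=0$. The positive definite elements of $\cL$ span $\cL$, so \eqref{eqn:pair} holds.
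\end{proof}

Conditions \eqref{eqn:pair} can be met trivially by $Z=\Zp$, which has no power. The next theorem constructs pairs whose power is known exactly.

\begin{theorem}\label{thm:reduction}
Let $h=L(L+2)p+L^3<n$, and suppose $\rho=\rho_h(\col X)<\infty$. Let $Q$ be an orthonormal basis of $\col(X)$. There are a matrix $T\in\R^{n\times2p}$ and a linear functional $\tau$ on $\cL$, depending only on $X$ and $\cL$, such that
\begin{equation}\label{eqn:T}
T^\top X=X^*:=\begin{pmatrix}Q^\top X\\0\end{pmatrix},\qquad
T^\top KT=\tau(K)\,\I_{2p}\ \text{ for all }K\in\cL,
\end{equation}
and
\[
\tau(\I_n)\le1+(L-1)\rho .
\]
Consequently, for any block-diagonal $S$ with $0\preceq S\preceq2X^\top X$ and any corresponding group knockoff matrix $\Xp^*$ for $X^*$, the matrices $TX^*$ and $T\Xp^*$ form a knockoff pair. For every statistic, the resulting selection has the same distribution as that of the original group knockoff filter with matrix $S$, in the model with independent noise rows of covariance $\Sigma^*=\sum_a\tau(K_a)\Sigma_a$.
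\end{theorem}

If the noise covariance happens to be $\Sigma\otimes\I_n$, then $\Sigma^*=\tau(\I_n)\Sigma$. So the whole cost of protection against the rest of the family is a factor $\tau(\I_n)$ in the noise variance.

The proof uses two lemmas. The first produces the residual contrasts. The second identity in \eqref{eqn:T} has the form of the conditions for quantum error correction, and the method of choosing mutually orthogonal vectors and then applying a convexity theorem comes from that literature \cite{knill2000,lipoon2011}. We use the colorful Carath\'eodory theorem \cite{barany1982}: if a point of $\R^{L-1}$ lies in the convex hull of each of $L$ sets, then it lies in the convex hull of $L$ points, one from each set.

\begin{lemma}\label{lem:contrasts}
Let $\cV$ be a subspace and $\psi_1,\dots,\psi_M\in\cC_h$, where $L(\dim\cV+M)+L^3\le h$. There are unit vectors $x_1,\dots,x_M$ such that, for all $K\in\cL$,
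\[
x_i^\top Kx_j=\psi_i(K)\one{i=j},\qquad x_i^\top Kv=0\ \text{ for all }v\in\cV .
\]
\end{lemma}

\begin{proof}
Let $\psi\in\cC_h$ and let $\cV'$ have codimension at most $h$. By the Courant--Fischer theorem,
\[
\psi(K)\le\lambda_{h+1}(K)\le\max_{x\in\cV',\ \norm x=1}x^\top Kx\qquad\text{for all }K\in\cL .
\]
By separation, $\psi\in\cW(\cV')$. By Carath\'eodory's theorem, $\psi$ is a convex combination of the functionals of at most $L$ unit vectors in $\cV'$.

Suppose now that $\cV'$ has codimension at most $h-L^3$. Choose $L$ such sets of vectors in turn. After each choice, restrict to the vectors orthogonal to $Kx$ for all $K\in\cL$ and all chosen $x$. Each restriction adds at most $L^2$ to the codimension. The colorful Carath\'eodory theorem gives $y_1,\dots,y_L$, one from each set, and convex weights $s_j$ with $\psi=\sum_js_j\varphi_{y_j}$. Since $y_j^\top Ky_k=0$ for $j\ne k$, the vector $x=\sum_j\sqrt{s_j}\,y_j\in\cV'$ has $x^\top Kx=\psi(K)$ for all $K\in\cL$. In particular $\norm x=1$.

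Construct $x_i$ in this way, taking for $\cV'$ the orthogonal complement of all $Kv$ with $K\in\cL$ and $v\in\cV+\mathrm{span}\{x_1,\dots,x_{i-1}\}$. Its codimension is at most $L(\dim\cV+M)$.
\end{proof}

The second lemma replaces the strata by the vertices of a simplex of maximal volume. Simplices play a similar role in the dilation theory of matrix convex sets \cite{passer2018}.

\begin{lemma}\label{lem:simplex}
Let $Q$ be an orthonormal basis of a subspace $\cV$, and let $\rho_h(\cV)\le\rho<\infty$. There are $L'\le L$ functionals $\psi_a\in\cC_h$, symmetric matrices $V_a$ and numbers $\gamma_a$ such that
\[
Q^\top KQ=\sum_{a=1}^{L'}\psi_a(K)V_a\ \text{ for all }K\in\cL,\qquad V_a\preceq\gamma_a\I,\qquad\norm{V_a}\le1+2\rho .
\]
The functional $\tau=\sum_a\gamma_a\psi_a$ satisfies $\tau(\I_n)=1+(L'-1)\rho$ and $\tau/\tau(\I_n)\in\cC_h$.
\end{lemma}

\begin{proof}
Choose $\varphi_0\in\cC_h$ with $\cW(\cV)\subseteq(1-\rho)\varphi_0+\rho\,\cC_h$. Let $\cC_h$ have affine dimension $L'-1$, and let $\psi_1,\dots,\psi_{L'}$ be the vertices of a simplex of maximal volume in $\cC_h$. They are linearly independent, so there are $J_a\in\cL$ with $\psi_b(J_a)=\one{a=b}$. Each $\varphi$ in the affine hull of $\cC_h$ equals $\sum_a\varphi(J_a)\psi_a$, and $\sum_a\varphi(J_a)=1$. Replacing $\psi_a$ by $\varphi$ multiplies the volume by $|\varphi(J_a)|$. Hence $|\varphi(J_a)|\le1$ for $\varphi\in\cC_h$.

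For a unit vector $x\in\cV$, write $\varphi_x=(1-\rho)\varphi_0+\rho\psi$ with $\psi\in\cC_h$. This lies in the affine hull of $\cC_h$, so $x^\top Kx=\sum_a(x^\top J_ax)\psi_a(K)$. Also
\[
x^\top J_ax\le\gamma_a:=(1-\rho)\varphi_0(J_a)+\rho,\qquad|x^\top J_ax|\le1+2\rho .
\]
The claims about $V_a=Q^\top J_aQ$ follow. Next, $\tau=(1-\rho)\varphi_0+\rho\sum_a\psi_a$, which gives the value of $\tau(\I_n)$. If $\rho\le1$, this writes $\tau$ as a nonnegative combination of points of $\cC_h$. If $\rho>1$, then every $\gamma_a\ge1$, and $\sum_a\gamma_a\psi_a$ is such a combination.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply Lemma~\ref{lem:simplex} with $\cV=\col(X)$, and put $\psi_0=\tau/\tau(\I_n)$. Lemma~\ref{lem:contrasts}, with $M=(L'+1)p$, gives $U_0,\dots,U_{L'}\in\R^{n\times p}$ such that
\[
U_a^\top KU_b=\psi_a(K)\one{a=b}\I_p,\qquad U_a^\top KQ=0\qquad\text{for all }K\in\cL .
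\]
Set
\[
T=\Big[\,Q+\sum_{a=1}^{L'}U_a(\gamma_a\I_p-V_a)^{1/2}\quad\ \tau(\I_n)^{1/2}\,U_0\,\Big].
\]
The upper left block of $T^\top KT$ is $\sum_a\psi_a(K)(V_a+\gamma_a\I_p-V_a)=\tau(K)\I_p$. The lower right block is also $\tau(K)\I_p$, and the other two vanish. Since $\I_n\in\cL$, each $U_a$ is orthogonal to $X$. This proves \eqref{eqn:T}.

It follows that $T^\top Y=X^*B+E^*$, where $\mathrm{vec}(E^*)\sim\normal(0,\Sigma^*\otimes\I_{2p})$ and $X^{*\top}X^*=X^\top X$. For the pair $(TX^*,T\Xp^*)$ we get $D^\top X=S$, $D^\top KD=2\tau(K)S$ and $A^\top KD=0$. The input to the statistic is $[X^*\ \Xp^*]^\top T^\top Y$. Its law is determined by $X^\top X$, $S$, $B$ and $\Sigma^*$, exactly as for the original filter.
\end{proof}

We next bound the spread. Parts (b) and (d) below show that, for fixed $L$, the requirement $n\ge2p$ is replaced by a requirement of the same order on the smallest rank in the family, and that such a requirement is needed.

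\begin{proposition}\label{prop:spread}\
\begin{enumerate}
\item[(a)] If the largest eigenvalue of every $K\in\cL$ has multiplicity greater than $h$, then $\rho_h(\R^n)\le1$.
\item[(b)] If every nonzero $K\in\cL$ has rank greater than $2Lh$, where $h\ge1$, then $\rho_h(\R^n)<\infty$.
\item[(c)] Suppose $\norm K\le\Lambda\,\lambda_{h+1}(K)$ for all $K\in\cL$ with $\tr K=0$, where $\Lambda>0$. If $X$ has independent $\normal(0,\Theta)$ rows with $\Theta\succ0$, then with probability at least $1-2e^{-p}$,
\[
\rho_h(\col X)\le C\Lambda\sqrt{(p+L)/n},
\]
where $C$ is an absolute constant.
\item[(d)] If $\cL$ contains a nonzero matrix of rank less than $p$, then for singleton groups there is a design for which no knockoff pair has $D^\top X$ invertible.
\end{enumerate}
\end{proposition}

Part (a) applies to strata with more than $h$ observations each. It also applies to replicated structures, where $K_a=\I_N\otimes k_a$ and $N>h$. In these cases $\tau(\I_n)\le L$ for every design. In the setting of (c), with $L$ and $\Lambda$ bounded and $p=o(n)$, we have $\tau(\I_n)\le1+o(1)$. The FDR guarantee is always conditional on $X$.

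\begin{proof}
(a) Here $\cC_h=\cC_0=\cW(\R^n)$.

(b) Fix $K\in\cL$. For each $K'\in\cL$, the set $\{\varphi\in\cC_0:\varphi(K')\le\lambda_{h+1}(K')\}$ contains $\varphi_x$ for all unit $x$ in a subspace of codimension $h$. The set $\{\varphi\in\cC_0:\varphi(K)\ge\lambda_{Lh+1}(K)\}$ does so for a subspace of dimension $Lh+1$. Since $n>2Lh$, any $L$ of these compact convex sets meet. By Helly's theorem in dimension $L-1$, they have a common point. So some $\varphi\in\cC_h$ has $\varphi(K)\ge\lambda_{Lh+1}(K)$.

If $\cC_h$ had affine dimension less than $L-1$, all its elements would vanish at some $K\ne0$. Applying the above to $K$ and $-K$ would give $\mathrm{rank}(K)\le2Lh$, a contradiction. So $\cC_h$ has an interior point $\varphi_0$ relative to $\{\varphi:\varphi(\I_n)=1\}$. A large enough dilation about $\varphi_0$ covers $\cW(\R^n)$.

(c) Take $\varphi_0(K)=\tr(K)/n$, which lies in $\cC_h$ by the hypothesis. For $\rho>0$, the inclusion defining the spread holds if $\norm{Q^\top KQ}\le\rho\lambda_{h+1}(K)$ for all traceless $K\in\cL$. We may take $Q$ to be Haar distributed. For a unit vector $u$ and a traceless $K$ with $\norm K=1$, the variable $(Qu)^\top K(Qu)$ is a centered $2$-Lipschitz function of a uniform point on the sphere. It therefore exceeds $s$ in absolute value with probability at most $2e^{-c'ns^2}$, for an absolute constant $c'$. Take a union bound over a $1/4$-net of vectors $u$ and a $1/2$-net of matrices $K$, of sizes at most $9^p$ and $5^L$. This gives $\norm{Q^\top KQ}\le C\sqrt{(p+L)/n}\,\norm K$ for all traceless $K\in\cL$, with the stated probability.

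(d) Let $K$ be such a matrix. Choose $X$ with orthonormal columns whose span contains the range of $K$. The matrix $X^\top KX$ is nonzero and singular, so after rotating the columns of $X$ it is not diagonal. If $S=D^\top X$ is diagonal and invertible, then $D^\top KD=S(X^\top KX)S$ is not diagonal either.
\end{proof}

\section{The cost of unknown covariance in multitask learning}

We might hope to avoid the factor $L$ by estimating the matrices $\Sigma_a$. This section shows that no such method can match the guarantee of Theorem~\ref{thm:main} when there are many responses.

Take singleton groups and $X^\top X=\I_p$. For a knockoff matrix with $S$ invertible, the signs of $W$ come from the estimate $\widehat B=S^{-1}(X-\Xp)^\top Y$. We now allow any estimate that respects translations.

\begin{definition}
A \emph{scheme} is a measurable, possibly randomized map $Y\mapsto\widehat B(Y)\in\R^{p\times r}$ such that $\widehat B(Y+XB')=\widehat B(Y)+B'$ for all $B'$. Its \emph{noise level} is $\E\fro{\widehat B-B}^2/(pr)$ when $E$ has independent $\normal(0,1)$ entries.

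A statistic $W=f(\widehat B)$ is \emph{antisymmetric} if negating row $j$ of $\widehat B$ changes $W$ into $W^{(j)}$. The scheme is \emph{valid at level $q$} if knockoff+ has FDR at most $q$ for every antisymmetric statistic, every $B$, and all $\Sigma_1,\dots,\Sigma_L\succ0$ in \eqref{eqn:model}.
\end{definition}

Every knockoff pair with $D^\top X$ invertible gives a valid scheme. Schemes also include all methods that estimate the covariance from the residuals, whiten the data, and then construct knockoffs. When $L=1$, the choice $S=2\I_p$ gives a valid scheme with noise level $1$. Under Proposition~\ref{prop:spread}(a), the same choice in Theorem~\ref{thm:reduction} gives a valid scheme with noise level at most $L$, for every $r$.

\begin{theorem}\label{thm:lower}
For every $L\ge2$, $q\in(0,1)$ and $c<L$, there is an integer $p$ with the following property. Let $K_1,\dots,K_L$ be nonnegative diagonal matrices with sum $\I_n$, each having at least $p$ diagonal entries equal to $1$. Then there are a design $X\in\R^{n\times p}$ with $X^\top X=\I_p$, and an integer $r_0$, such that for all $r\ge r_0$ no scheme with noise level at most $c$ is valid at level $q$.
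\end{theorem}

The theorem covers $L$ strata, however large they are. Since a knockoff pair is valid for all $r$ at once, it also shows that the bound $\tau(\I_n)\le L$ cannot be improved.

\begin{proof}
We hide a rank-one perturbation in one of the $\Sigma_a$. The scheme cannot detect it, but a statistic that knows its direction can predict the null signs.

\emph{Step 1: the design.} Let $J\ge L$ be a power of two, and let $F$ be a $J\times J$ orthogonal matrix with entries $\pm J^{-1/2}$. Take $p=\ell J$, where $\ell$ will be chosen in Step 4, and arrange the features in $\ell$ blocks of size $J$. For $b\le\ell$ and $i\le J$, choose distinct observations $(b,i)$ at which $K_{\min(i,L)}$ equals $1$. Row $(b,i)$ of $X$ holds row $i$ of $F$ in block $b$, and zeros elsewhere. All other rows of $X$ are zero. Then $X^\top X=\I_p$, and the matrices $P_a=X^\top K_aX$ are block-diagonal projections with sum $\I_p$.

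Let $R$ consist of the rows of $Y$ at which $X$ is zero, and let $K_a^R$ be the corresponding submatrix of $K_a$. Any scheme has the form $\widehat B=X^\top Y+M$, where $M$ is a function of $R$ and of independent auxiliary randomness. Suppose that its noise level is at most $c$. Writing $\E_0$ for expectation under white noise, we have $\E_0\fro M^2\le(c-1)pr$; in particular $c\ge1$.

Choose $\eta>0$ and $\theta>0$, depending only on $c$ and $L$, so that
\[
s:=(1+\eta)^3\,\frac cL+\frac{c+\eta}{\theta^2}<1 .
\]
Let $\cE=\{\norm R^2\le(1+\eta)r\}$, and put
\[
g_a=\frac{\tr P_a}{p},\qquad t_a=\frac{\E_0\big[\tr(MR^\top K_a^RRM^\top)\mathbf 1_{\cE}\big]}{pr^2}.
\]
Then $\sum_ag_a=1$ and $\sum_at_a\le(1+\eta)(c-1)$. Fix an index $a$ with $g_a+t_a\le(1+\eta)c/L$.

\emph{Step 2: the hidden perturbation.} Draw $w\sim\normal(0,\I_r/r)$. Set $\Sigma_a=\I_r+\theta^2ww^\top$, and set the other components to $\I_r$. Equivalently, $E=E^0+\theta zw^\top$, where $E^0$ is white and $z\sim\normal(0,K_a)$, independently. Call the joint law $\PP$. In Steps 2 and 3, $o(1)$ refers to $r\to\infty$ with $n$ fixed, uniformly over schemes.

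Let $z'$ be the part of $z$ in the rows of $R$, and put $x=\theta^2\norm{z'}^2/r$. Given $z'$, the columns of $R$ are independent $\normal(0,\I+\theta^2z'z'^\top/r)$ vectors. The Kullback--Leibler divergence of this law from white noise is
\[
\frac r2\big(x-\log(1+x)\big)\le\frac{\theta^4\norm{z'}^4}{4r}.
\]
Let $\PP'$ be the law under which $R$ is white and independent of $z'$, while $z'$ and the conditional law of everything else given $(z',R)$ are unchanged. By Pinsker's inequality, $\PP$ and $\PP'$ are at total variation distance $o(1)$. Under both laws,
\[
w\mid z',R\ \sim\ \normal\Big(\frac{\theta R^\top z'}{r(1+x)},\ \frac{\I_r}{r(1+x)}\Big).
\]
Hence $\E'[\norm{Mw}^2\mathbf 1_{\cE}]\le\theta^2pt_a+(c-1)p$.

Put $\xi=(\widehat B-B)w/\theta\in\R^p$. Under both laws, given $w$, $z'$, $R$ and the auxiliary randomness,
\begin{equation}\label{eqn:xi}
\xi\sim\normal\big(Mw/\theta,\ \norm w^4P_a+\norm w^2\I_p/\theta^2\big).
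\end{equation}
The event $\cE'=\cE\cap\{\norm w^2\le1+\eta\}$ has probability $1-o(1)$, and
\begin{equation}\label{eqn:second}
\frac1p\,\E'\big[\norm\xi^2\mathbf 1_{\cE'}\big]\le(1+\eta)^2g_a+t_a+\frac{c+\eta}{\theta^2}\le s .
\end{equation}

\emph{Step 3: some signs are predictable.} Let $v$ be row $a$ of $F$, and let $\xi_b\in\R^J$ be block $b$ of $\xi$. Each diagonal block of $P_a$ fixes $v$. So for $u>0$, \eqref{eqn:xi} gives
\[
\E\cos(u\,v^\top\xi_b)\le\E e^{-u^2\norm w^4/2}=e^{-u^2/2}+o(1).
\]
Now let $\epsilon_1,\dots,\epsilon_J$ be independent fair signs. We have $1-\cos y\le\min(2,y^2/2)$ and $v_j^2=1/J$, so \eqref{eqn:second} gives
\[
\frac1\ell\sum_b\E\cos\Big(u\sum_j\epsilon_jv_j\xi_{bj}\Big)\ge1-\frac{u^2s}{2}-o(1).
\]
Since $s<1$, we can choose $u$ so that $1-u^2s/2-e^{-u^2/2}=4J\gamma$ with $\gamma>0$. The number $\gamma$ depends only on $c$ and $L$. For large $r$, the two averages of cosines differ by at least $2J\gamma$. Fix values of $\epsilon$ and of $w\ne0$ for which this remains true conditionally. From now on the covariance in \eqref{eqn:model} is the one given by this $w$.

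Pass from the signs $(1,\dots,1)$ to $\epsilon$ one coordinate at a time. At some coordinate $j$, the average increases by at least $2\gamma$. Since $\cos(y-y')-\cos(y+y')=2\sin y\sin y'$, there are coefficients $v_k'=\pm v_k$ such that
\begin{equation}\label{eqn:score}
\sigma_b=\sin(uv_j\xi_{bj})\,\sin\Big(u\sum_{k\ne j}v_k'\xi_{bk}\Big)\qquad\text{satisfies}\qquad\frac1\ell\sum_b\E\sigma_b\ge\gamma .
\end{equation}
By \eqref{eqn:xi}, $\sigma_b\ne0$ almost surely.

\emph{Step 4: the FDR exceeds $q$.} Choose a unit vector $w'\perp w$. Let feature $j$ of each block be null, and let every other row of $B$ equal $\mu w'^\top$. Then $\xi=\widehat Bw/\theta$. For each non-null feature $i$, put $o_i=\sign((\widehat Bw')_i)$. The law of $\widehat B-B$ does not depend on $B$, so all $o_i$ equal $1$ with probability tending to one as $\mu\to\infty$. Define $\widehat\sigma_b$ by \eqref{eqn:score}, with each non-null coordinate $\xi_i$ replaced by $o_i\xi_i$. Then $\widehat\sigma_b$ is odd in the null row of block $b$, and is unchanged by negating any other row.

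Fix $0<\lambda<(1-q)/(1+q)$. For $\pi\le(1+\lambda)/2$ put $x(\pi)=q/(1-(1+q)\pi)$, and let $\bar x=x((1+\lambda)/2)$ and $k=\lfloor\ell/(\bar x+1)\rfloor$. Define a randomized antisymmetric statistic as follows.
\begin{itemize}
\item For $k$ fixed non-null features, $W_i=(\ell+1)o_i$. For the other non-null features, $W_i=0$.
\item The null features receive the magnitudes $1,\dots,\ell$ in uniformly random order. The sign in block $b$ is $\sign(\widehat\sigma_b)$, multiplied by an independent random sign with mean $\lambda|\widehat\sigma_b|$.
\end{itemize}

Condition on $\widehat B$, with all $o_i=1$. Let $\bar\sigma=\ell^{-1}\sum_b\sigma_b$ and $\pi=(1+\lambda\bar\sigma)/2$. For $\zeta\in(0,1)$, consider the $n_0=\lfloor(1-\zeta)kx(\pi)\rfloor$ null features of largest magnitude. The number $N$ of positive signs among them has mean $n_0\pi$. Its variance is at most $n_0/4$, since sampling without replacement makes the indicators negatively correlated. As $\ell\to\infty$, uniformly in $\pi$, we therefore have $N=n_0\pi+o_P(k)$ and
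\[
1+(n_0-N)-q(k+N)=-\zeta qk+o_P(k).
\]
With probability tending to one, knockoff+ thus selects all $N$ of these features. Its false discovery proportion is then at least
\[
\frac{N}{k+N}\ge(1-\zeta)\frac{\pi x(\pi)}{1+\pi x(\pi)}-o_P(1)=(1-\zeta)\frac{q\pi}{1-\pi}-o_P(1).
\]
Now $\pi/(1-\pi)\ge4\pi-1=1+2\lambda\bar\sigma$. By \eqref{eqn:score}, the limit inferior of the FDR as $\mu\to\infty$ is at least
\[
(1-\zeta)\,q\,(1+2\lambda\gamma)-\Delta_\ell,
\]
where $\Delta_\ell\to0$ depends only on $\ell,q,\lambda$ and $\zeta$. Choose $\zeta$ and then $\ell$ so that this exceeds $q$. These choices depend only on $L$, $q$ and $c$, and they determine $p$. Then choose $r_0\ge2$ as in Step 3, and take $\mu$ large. Finally, some fixed value of the randomization used by $W$ also gives an FDR above $q$.
\end{proof}

\section{Knockoffs for a single response}

When $r=1$ the covariance can be estimated, and we can give up exact sign symmetry while keeping finite-sample FDR control. Our benchmark is the analyst who knows $\Omega$ and runs the group knockoff filter on the whitened data, whose Gram matrix is $X^\top\Omega^{-1}X$.

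Let $d$ be the largest group size. Fix an integer $k\ge0$, and put $h=(L^{k+1}+L^2)p+L^3$. Assume that $h<n$ and $\rho=\rho_h(\R^n)<\infty$. Choose $\delta\in(0,q/4]$ and $\eta\in(0,1]$, and set
\[
t=\log(m/\delta),\qquad\varepsilon=\frac{\eta}{10(\sqrt{dt}+t)} .
\]
Let $\zeta$ be the smallest number with $\PP(|p/\chi^2_p-1|>\zeta)\le\delta/L$. The method has three steps.

\begin{enumerate}
\item Let $\cV$ be the span of all products of $k$ matrices from $\cL$ applied to the columns of $X$. Then $\col(X)\subseteq\cV$ and $\dim\cV\le L^kp$. Let $Q$ be an orthonormal basis of $\cV$, and take $\psi_a,V_a$ from Lemma~\ref{lem:simplex}. By Lemma~\ref{lem:contrasts}, choose $U_a\in\R^{n\times p}$ with $U_a^\top KU_b=\psi_a(K)\one{a=b}\I_p$ and $U_a^\top KQ=0$ for all $K\in\cL$.
\item Compute $s_a^2=\norm{U_a^\top y}^2/p$, and put
\[
\widehat V=\sum_as_a^2V_a,\qquad e=(1+2\rho)\,\zeta\sum_as_a^2,\qquad H=\widehat V+\frac{2e}{\varepsilon}\I .
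\]
If $H$ is not positive definite, select nothing.
\item Draw independent standard Gaussian vectors $g\in\R^{\dim\cV}$ and $g'\in\R^p$, and form
\[
X^*=\begin{pmatrix}H^{-1/2}Q^\top X\\0\end{pmatrix},\qquad
y^*=\begin{pmatrix}H^{-1/2}\big(Q^\top y+\sqrt{2e/\varepsilon}\,g\big)\\g'\end{pmatrix}.
\]
Construct any group knockoff matrix $\Xp^*$ from $X^*$. Run knockoff+ on $(X^*,\Xp^*,y^*)$, with any group-antisymmetric statistic, at level $q'=(q-2\delta)e^{-\eta}$. (In this last expression, and in all exponentials, $e$ is the usual constant.)
\end{enumerate}

\begin{theorem}\label{thm:single}
For every design, every $\beta$ and every positive definite $\Omega\in\cL$, this method satisfies $\gfdr\le q$.

Moreover, suppose that $\zeta\le1/2$, and let $\kappa$ be the condition number of $\Omega$. With probability at least $1-\delta$, the conditional law of $y^*$ given $(s_a)$ is $\normal(X^*\beta,\Gamma)$ with $\norm{\Gamma-\I}\le\varepsilon$, and
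\begin{equation}\label{eqn:info}
X^{*\top}X^*\ \succeq\ \frac{1-(1-1/\kappa)^{2k+2}}{1+6(1+2\rho)L\kappa\zeta/\varepsilon}\ X^\top\Omega^{-1}X .
\end{equation}
\end{theorem}

Consider a sequence of problems with $L$ and $\kappa$ bounded and $d\log(2m)=o(p)$. Suppose that $\rho_{h'}(\R^n)$ stays bounded for some $h'$ with $h'/p\to\infty$; for a replicated structure it is enough that $N/p\to\infty$. We have $\zeta=O(\sqrt{\log(L/\delta)/p})$ when $\log(1/\delta)=o(p)$. So we can let $k\to\infty$ and $\delta,\eta\to0$ slowly enough that $\zeta/\varepsilon\to0$. Then $q'\to q$, the noise covariance tends to the identity, and the factor in \eqref{eqn:info} tends to $1$. In particular, any matrix $S$ available when $\Omega$ is known remains available after multiplication by $1-o(1)$.

\begin{proof}
Let $V=Q^\top\Omega Q=\sum_a\psi_a(\Omega)V_a$. The vectors $U_a^\top y$ have mean zero and are jointly independent of $Q^\top y$, and $s_a^2\sim\psi_a(\Omega)\chi^2_p/p$. With probability at least $1-\delta$,
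\begin{equation}\label{eqn:event}
|\psi_a(\Omega)-s_a^2|\le\zeta s_a^2\quad\text{for all }a .
\end{equation}
Condition on values $(s_a)$ satisfying \eqref{eqn:event}. Then $\norm{\widehat V-V}\le e$, and so
\[
(e/\varepsilon)\I\preceq H\preceq V+(3e/\varepsilon)\I .
\]
The vector $y^*$ is Gaussian with mean $X^*\beta$. Its covariance $\Gamma$ has diagonal blocks $\I+H^{-1/2}(V-\widehat V)H^{-1/2}$ and $\I_p$, and zero off-diagonal blocks. Hence $\norm{\Gamma-\I}\le\varepsilon$.

We first bound the FDR, following the likelihood ratio argument of \cite{bcs2020}. Fix a null group $i$. Let $P$ be the projection onto the span of the columns $G_i$ of $X^*-\Xp^*$, which has rank at most $d$, and let $P^\perp=\I-P$. By \eqref{eqn:old}, the reflection $O=\I-2P$ exchanges the columns $G_i$ of $X^*$ and $\Xp^*$, and fixes the other columns. So $OX^*\beta=X^*\beta$, and replacing $y^*$ by $Oy^*$ changes $W$ into $W^{(i)}$.

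Let $\phi$ be the density of $y^*$, and write $y^*=X^*\beta+\Gamma^{1/2}\xi$ with $\xi$ standard Gaussian. Then
\[
\Lambda_i:=\log\frac{\phi(y^*)}{\phi(Oy^*)}=\xi^\top C\xi,\qquad
C=-\Gamma^{1/2}\big(P\Gamma^{-1}P^\perp+P^\perp\Gamma^{-1}P\big)\Gamma^{1/2}.
\]
We have $\norm{P\Gamma^{-1}P^\perp}\le2\varepsilon$ and $\norm{P^\perp\Gamma P}\le\varepsilon$, and $C$ has rank at most $2d$. Therefore
\[
\norm C\le3\varepsilon,\qquad\fro C\le3\varepsilon\sqrt{2d},\qquad\tr C=-2\tr(P\Gamma^{-1}P^\perp\Gamma P)\le4d\varepsilon^2 .
\]
Diagonalizing $C$ gives $\log\E\exp\{u(\Lambda_i-\tr C)\}\le u^2\fro C^2/(1-2u\norm C)$ whenever $u>0$ and $2u\norm C<1$. By Chernoff's bound, with probability at least $1-\exp(-t)=1-\delta/m$,
\[
\Lambda_i\le\tr C+2\fro C\sqrt t+2\norm Ct\le4d\varepsilon^2+6\varepsilon\sqrt{2dt}+6\varepsilon t\le\eta .
\]
The last step uses $t\ge1$ and $\eta\le1$. The change of variables $y^*\mapsto Oy^*$ gives
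\[
\E\big[b_i(W^{(i)})\one{\Lambda_i\le\eta}\big]\le\exp(\eta)\,\E\,b_i(W),
\]
where $b_i$ is the function from Lemma~\ref{lem:loo} at level $q'$. Summing over the null groups shows that the conditional FDR is at most $q'\exp(\eta)+\delta$. Adding the probability that \eqref{eqn:event} fails gives $\gfdr\le q$.

It remains to prove \eqref{eqn:info}. On \eqref{eqn:event} we have $s_a^2\le2\psi_a(\Omega)\le2\norm\Omega$, and $V\succeq\lambda_n(\Omega)\I$. Hence
\[
H\preceq\big(1+6(1+2\rho)L\kappa\zeta/\varepsilon\big)V .
\]
For $x\in\col(X)$,
\[
x^\top QV^{-1}Q^\top x=\max_{v\in\cV}\,(2v^\top x-v^\top\Omega v)
=x^\top\Omega^{-1}x-\min_{v\in\cV}\,(v-\Omega^{-1}x)^\top\Omega\,(v-\Omega^{-1}x).
\]
The vector $v=\Omega^{-1}\{\I-(\I-\Omega/\norm\Omega)^{k+1}\}x$ is a polynomial of degree $k$ in $\Omega$ applied to $x$, so it lies in $\cV$. With this choice, the minimum is at most $(1-1/\kappa)^{2k+2}\,x^\top\Omega^{-1}x$. Since $X^{*\top}X^*=X^\top QH^{-1}Q^\top X$, the two bounds give \eqref{eqn:info}.
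\end{proof}

\section{Discussion}

The finite-sample guarantee of the group knockoff filter extends from independent observations to linear families of covariance matrices, under a rank condition that is of the right order in $p$. The worst-case cost of this extension is a factor $L$ in the noise variance when the structure is replicated and the number of responses is unrestricted. It vanishes asymptotically for a single response. Our results leave three questions open. We have not located the number of responses at which the cost begins to appear. The dependence on $L$ of our sample size requirements is not optimized, as the direct construction for strata in Section~\ref{sec:construction} shows. Finally, Theorem~\ref{thm:lower} concerns guarantees that hold for all antisymmetric statistics, and it remains possible that particular statistics can be used at a smaller cost.

\end{document}
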